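\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\tI}{\mathtt{I}}
\newcommand{\tJ}{\mathtt{J}}
\newcommand{\n}{^{(n)}}
\newcommand{\Lloc}{L^1_{\rm loc}}
\newcommand{\Dup}{D_{\uparrow}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

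\begin{document}

\title{\bf\Large A Short Proof of the Scaling Limit Theorem for Multivariate Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of W.~Xu's theorem that asymptotically critical multivariate Hawkes processes converge, after rescaling, to the solution of a stochastic Volterra equation with measure kernel. Writing the Hawkes process as a time-changed Poisson process shows that every limit point is a clock solving an equation driven by a Brownian motion. A Kato-type inequality bounds the distance between two such clocks by a quantity of mean zero, so they coincide. The convergence proof uses no Riccati--Volterra equation, no change of measure and no compactness criterion for the $S$-topology. It also allows the atom of the kernel at the origin to be non-diagonal. The exponential-affine formula for the limit is derived afterwards.

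\bigskip
\noindent{\it\textbf{MSC 2020 subject classifications:}} Primary 60G55, 60F17; secondary 60H20, 45D05.

\smallskip
\noindent{\it\textbf{Keywords and phrases:}} Hawkes process, scaling limit, random time change, Kato's inequality, measure kernel.
\end{abstract}

\section{Introduction}

Fix $d\ge1$, an exogenous density $\mu\in\Lloc(\R_+;\R_+^d)$ and a kernel $\phi\in L^1(\R_+;\R_+^{d\times d})$. The associated Hawkes process $N=(N_1,\dots,N_d)$ counts events of $d$ types, which arrive with intensities
\begin{equation}\label{eq.intensity}
\Lambda_i(t)=\mu_i(t)+\sum_{j=1}^d\int_{[0,t)}\phi_{ij}(t-s)\,dN_j(s),\qquad i=1,\dots,d.
\end{equation}
Equivalently \cite{HO}, immigrants form a Poisson process of rate $\mu$, and each event of type $j$ independently bears children of type $i$ at the Poisson rate $\phi_{ij}(s)$ at age $s$. The process is critical when the matrix $\int_0^\infty\phi(s)\,ds$ has spectral radius one. We study sequences of Hawkes processes that approach criticality, observed over long times.

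\subsection{Literature review}

Jaisson and Rosenbaum \cite{JR15,JR16} obtained the Feller diffusion and its rough analogue as limits of nearly critical univariate Hawkes processes. Xu \cite[Theorem~2.9]{Xu} proved a general multivariate theorem, in which the limit is governed by a matrix-valued measure $\Pi$ and may jump. That proof first establishes relative compactness in Jakubowski's $S$-topology. It then computes the Fourier--Laplace functional of the Hawkes process by the method of \cite{ALP}, passes to the limit in a nonlinear Volterra equation, and proves uniqueness for the limiting Riccati--Volterra equation. The last step assumes that $\Pi(\{0\})$ is diagonal.

Wang, Xu and Zhu \cite{WXZ} return to this argument. Under a stability condition and the same diagonal assumption, they weaken the requirement on the scaling parameters and supply the Riccati identification in the presence of an atom. By a separate cluster argument they treat a non-diagonal case in which $\Pi$ is concentrated at the origin. Related limits appear in \cite{PZ,SX}. For $d=1$ and $\Pi$ of finite mass, \v{Z}itkovi\'c \cite{Z} constructs the limit from a superprocess, its law again being specified by a Riccati--Volterra equation.

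The closest work in method is that of Abi Jaber, Attal and S{\o}jmark \cite{AAS} on scalar Volterra clocks whose kernels collapse to a Dirac mass. They take the joint limit of the clock and the driving Brownian motion, identify the limiting clock as a first passage process, and deduce $S$-convergence of the composition. Time changes were used earlier to construct and approximate Markov processes in \cite{K80}, and affine processes in \cite{CPU}.

\subsection{Our contributions and methodologies}

We prove Xu's theorem by following the clock and the noise jointly, as in \cite{AAS}. For general $\Pi$ no first passage formula is available to identify the limit, and our contribution is a short uniqueness argument that takes its place. There are three steps.
\begin{itemize}
\item The rescaled compensated process is a compensated Poisson process run at a clock. The former tends to a Brownian motion $B$. The clocks are tight because they are monotone with bounded means. Every limit clock solves $\Xi=\Upsilon+\Pi*(B\circ\Xi)$, where $\Upsilon$ is the limit of the means.
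\item The measure $\Pi$ is a limit of rescaled geometric series of non-negative kernels. From this and the triangle inequality, two solutions with the same $B$ satisfy
\begin{equation}\label{eq.key}
|\Xi-\widehat\Xi|\le\Pi*\big(B\circ(\Xi\vee\widehat\Xi)-B\circ(\Xi\wedge\widehat\Xi)\big).
\end{equation}
\item The right-hand side has mean zero by Wald's identity, so $\Xi=\widehat\Xi$.
\end{itemize}
The inequality behind \eqref{eq.key} is modelled on Kato's inequality for the Laplacian \cite{Kato}; related estimates are familiar for Volterra equations with accretive nonlinearities \cite{G}. Two solutions are given the same noise by the coupling of Yamada and Watanabe \cite{YW}; see also \cite{K14}. Working with the maximum and minimum of two solutions is a classical device for stochastic differential equations \cite{LG}.

\subsection{Conclusion}

The argument gives all of \cite[Theorem~2.9]{Xu}, together with the Volterra equation and the $J_1$-convergence of \cite[Theorems~2.13 and~2.14]{Xu}. Atoms of $\Pi$ need no separate treatment, and the diagonal assumption is not used. The limiting martingale is a time-changed Brownian motion even when it jumps. For completeness we also derive the Fourier--Laplace formula of \cite[Theorem~2.12]{Xu}, on which none of the other proofs depends. No result of \cite{Xu} is used.

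\medskip
\textit{\textbf{Organization of this paper.}} Section~\ref{sec.main} contains the setting and the statements. Section~\ref{sec.resolvent} constructs $\Pi$ and proves the Kato-type inequality. Section~\ref{sec.clock} proves uniqueness, and Section~\ref{sec.proofs} the limit theorems. The Fourier--Laplace formula is treated in Section~\ref{sec.FL}. Appendix~\ref{sec.S} proves the one fact about the $S$-topology that we need.

\medskip
\textit{\textbf{Notation.}} Inequalities, the operations $|\cdot|,\vee,\wedge$, scalar functions, and products of two vectors of the same shape are understood entrywise. The sum of the entries of $|x|$ is $\|x\|$, and $w\circ x$ has coordinates $w_i(x_i(t))$. We write $\rho$ for the spectral radius, $\mathcal L$ for the Laplace transform, $\I_g(t):=\int_0^tg(s)\,ds$ and $\CC_-:=\{z:\re z\le0\}$.

Functions on $\R_+$ are extended by zero to $\R$. Thus $x$ jumps at $0$ if $x(0)\ne0$, and $dx$ has mass $x(0)$ there. The phrase ``continuous on $\R_+$'' allows such a jump. For a matrix-valued measure $\nu$ and a column vector $g$ we put $\nu*g(t):=\int_{[0,t]}\nu(ds)\,g(t-s)$, and we define $g*\nu$ likewise for a row vector. Densities are identified with their measures. If $g$ is c\`adl\`ag, or continuous on $\R$, then so is $\nu*g$.

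Let $\Dup$ be the set of non-decreasing c\`adl\`ag functions $x:\R_+\to\R_+^d$, with the vague topology of the measures $dx$. This space is Polish, and $x_n\to x$ in it if and only if $x_n(t)\to x(t)$ at all continuity points of $x$. By Helly's theorem, a subset that is bounded at each time is relatively compact.

\section{Preliminaries and main results}\label{sec.main}

Let $P=(P_1,\dots,P_d)$ consist of independent unit-rate Poisson processes. We use the standard time-change construction of counting processes (see \cite{K80} and \cite[Chapter~1]{AK}): the system
\begin{equation}\label{eq.poisson}
N=P\circ\I_\Lambda,\qquad \I_\Lambda=\I_\mu+\phi*N,
\end{equation}
solved from one jump to the next, defines a point process with intensity \eqref{eq.intensity}. Our results concern laws, so we may take $N$ in this form. Until the $i$-th clock reaches a level $u$, the construction does not look at $P_i$ beyond $u$. Hence
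\begin{equation}\label{eq.causal}
\text{the path $\I_{\Lambda_i}\wedge u$ is a measurable function of $P_i(\cdot\wedge u)$ and $(P_j)_{j\ne i}$.}
\end{equation}

The resolvent $R:=\sum_{k\ge1}\phi^{*k}$ is locally integrable, and $x=g+\phi*x$ is equivalent to $x=g+R*g$; see \cite[Chapter~2]{GLS}. Since $R\ge0$,
\begin{equation}\label{eq.compare}
x\le g+\phi*x\quad\Longrightarrow\quad x\le g+R*g.
\end{equation}
These relations may be read almost everywhere for locally integrable functions, or everywhere for locally bounded ones.

Put $H:=\mu+R*\mu$ and $\widetilde N:=N-\I_\Lambda$. The mean $x$ of $N$ stopped at its $k$-th jump satisfies $x\le\I_\mu+\phi*x$, so $x\le\I_H$. Therefore $N$ does not explode and $\widetilde N$ is a square-integrable martingale, with $\langle\widetilde N_i,\widetilde N_j\rangle=\mathbf 1_{\{i=j\}}\I_{\Lambda_i}$. Solving $N=\I_\mu+\widetilde N+\phi*N$ gives
\begin{equation}\label{eq.rep}
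N=\I_H+\widetilde N+R*\widetilde N,\qquad \E[N]=\E[\I_\Lambda]=\E[\widetilde N^2]=\I_H.
\end{equation}

\subsection{Scaling limits}

Let $N_n$ be a Hawkes process with parameters $(\mu_n,\phi_n)$, and let $0<a_n\to\infty$. Define
\[
\Xi\n(t):=\frac{\I_{\Lambda_n}(nt)}{a_n^2},\quad
N\n(t):=\frac{N_n(nt)}{a_n^2},\quad
M\n(t):=\frac{\widetilde N_n(nt)}{a_n},\quad
\Upsilon\n(t):=\frac{\I_{H_n}(nt)}{a_n^2}.
\]
In \cite{Xu} one has $a_n=\sqrt{n\theta_n}$ with $\theta_n\to\infty$, and these four objects are denoted by $\I_{\Lambda\n}$, $N\n$, $\widetilde N\n$ and $\I_{H\n}$. The rescaled kernel and resolvent are
\[
\kappa_n(t):=n\phi_n(nt),\qquad \Pi\n:=\frac1{a_n}\sum_{k\ge0}\kappa_n^{*k},\qquad\text{where }\kappa_n^{*0}:=\Id\,\delta_0.
\]

\begin{condition}\label{cond.main}
There are a matrix $K\in\R_+^{d\times d}$ with $\rho(K)=1$ and a function $\Phi:\R_+\to\R^{d\times d}$ such that
\[
\Phi\n(\lambda):=a_n\big(K-\mathcal L_{\phi_n}(\lambda/n)\big)\to\Phi(\lambda),\qquad\lambda\ge0.
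\]
\end{condition}

Let $\ell$ be the algebraic multiplicity of the eigenvalue $1$ of $K$. We split matrices into blocks along $\tI:=\{1,\dots,\ell\}$ and $\tJ:=\{\ell+1,\dots,d\}$.

\begin{assumption}[Admissibility]\label{ass.adm}
We have $K=QUQ^{\rm T}$ with $Q$ orthogonal, $U_{\tI\tI}=\Id$ and $U_{\tJ\tI}=0$; in particular $\Id-U_{\tJ\tJ}$ is invertible. Put $L:=U_{\tI\tJ}(\Id-U_{\tJ\tJ})^{-1}$. For some $\lambda^+\ge0$ and all $\lambda\ge\lambda^+$, the matrix
\[
\varphi(\lambda):=\big(Q^{\rm T}\Phi(\lambda)Q\big)_{\tI\tI}+L\big(Q^{\rm T}\Phi(\lambda)Q\big)_{\tJ\tI}
\]
is invertible, and
\[
G(\lambda):=Q\begin{pmatrix}\varphi(\lambda)^{-1}&\varphi(\lambda)^{-1}L\\0&0\end{pmatrix}Q^{\rm T}\ge0.
\]
\end{assumption}

\begin{remark}
These hypotheses follow from those of \cite[Theorem~2.9]{Xu}. Apart from $G\ge0$, Assumption~\ref{ass.adm} is \cite[Definition~2.5]{Xu}. The standing Assumption~2.8 there asks in addition that the non-negative measure with Laplace transform $G$ have a diagonal atom at zero. Of this we retain only the sign of $G$. We record it explicitly because invertibility alone does not provide such a measure, as $d=1$ and $\Phi\equiv-1$ show.
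\end{remark}

\begin{lemma}\label{lem.Pi}
Under Condition~\ref{cond.main} and Assumption~\ref{ass.adm}, $\Pi\n$ converges vaguely on $\R_+$ to a locally finite $\R_+^{d\times d}$-valued measure $\Pi$, with $\mathcal L_\Pi=G$ on $(\lambda^+,\infty)$.
\end{lemma}

The main theorem reads as follows.

\begin{theorem}\label{thm.main}
Suppose that Condition~\ref{cond.main} and Assumption~\ref{ass.adm} hold, and that $\Upsilon\n$ converges to a c\`adl\`ag function $\Upsilon$ at all continuity points of $\Upsilon$. Let $Q_0$ be the countable set of jump times of $\Upsilon$.
\begin{enumerate}
\item[(1)] There are a non-decreasing c\`adl\`ag process $\Xi$ and a c\`adl\`ag square-integrable martingale $M$ such that
\begin{equation}\label{eq.conv}
\big(\Xi\n,N\n,M\n\big)\overset{\rm d}\to(\Xi,\Xi,M)
\end{equation}
in $D(\R_+;\R_+^d\times\R_+^d\times\R^d)$ with the $S$-topology. The processes can be realized on one probability space so that this convergence is almost sure. If $\Upsilon$ is continuous on $\R_+$, then $(\Xi,M)$ is stochastically continuous on $\R_+$.
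\item[(2)] The finite-dimensional distributions in \eqref{eq.conv} converge along $\R_+\setminus Q_0$. For row vectors $f,g,h\in C^1(\R_+;\CC^d)$,
\[
\big(f*d\Xi\n,\,g*dN\n,\,h*dM\n\big)\overset{\rm f.d.d.}\longrightarrow\big(f*d\Xi,\,g*d\Xi,\,h*dM\big)
\]
along $\R_+\setminus Q_0$, and along all of $\R_+$ if $f(0)=g(0)=h(0)=0$.
\end{enumerate}
\end{theorem}

The hypotheses of this theorem remain in force from now on. The limit is identified by the time-change equation
\begin{equation}\label{eq.clock}
\Xi(t)=\Upsilon(t)+\Pi*(B\circ\Xi)(t),\qquad t\ge0.
\end{equation}
For a $d$-dimensional process $B$, an index $i$ and $u\ge0$, write
\[
B^-_{i,u}:=\big(B_i(\cdot\wedge u),(B_j)_{j\ne i}\big),\qquad B^+_{i,u}:=B_i(u+\cdot)-B_i(u).
\]

\begin{definition}\label{def.sol}
A solution of \eqref{eq.clock} consists of a random element $\Xi$ of $\Dup$ and a standard $d$-dimensional Brownian motion $B$ such that \eqref{eq.clock} holds almost surely and
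\begin{equation}\label{eq.NA}
B^+_{i,u}\text{ is independent of }\big(\Xi_i\wedge u,\,B^-_{i,u}\big)\quad\text{for all $i$ and all $u\ge0$.}
\end{equation}
Here $\Xi_i\wedge u$ denotes the whole path $t\mapsto\Xi_i(t)\wedge u$.
\end{definition}

\begin{theorem}\label{thm.SVE}
Equation \eqref{eq.clock} has a solution $(\Xi,B)$. It is unique in law, and $\Xi$ is almost surely a measurable function of $B$. The limit in Theorem~\ref{thm.main} is given by this $\Xi$ and $M=B\circ\Xi$. In particular, $\Xi=\Upsilon+\Pi*M$.
\end{theorem}

There is no conflict with the pathwise non-uniqueness for the rough Heston model found in \cite{Hu,Ne}. Those papers fix the Brownian motion of the It\^o integral, whereas we fix that of the time change.

By a \emph{continuous weak solution} we mean a pair $(\Xi,M)$ on a filtered probability space such that $\Xi=\Upsilon+\Pi*M$ and $M$ is a continuous local martingale with $M(0)=0$ and $\langle M_i,M_j\rangle=\mathbf 1_{\{i=j\}}\Xi_i$. In the next theorem continuity includes the origin, as it must, since the rescaled processes start from zero.

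\begin{theorem}\label{thm.J1}
If one of the limits $\Xi$, $M$ is continuous, then both are, and \eqref{eq.conv} holds in the $J_1$-topology. In this case $(\Xi,M)$ is a continuous weak solution, and every continuous weak solution has its law.
\end{theorem}

\begin{theorem}\label{thm.FL}
Let $f\in C^1(\R_+;\CC_-^d)$ and $h\in C^1(\R_+;\ii\R^d)$ be row vectors. The equation
\begin{equation}\label{eq.riccati}
V=W*\Pi,\qquad W:=f+\tfrac12(V+h)^2,
\end{equation}
has exactly one solution $V\in D(\R_+;\CC_-^d)$. It is continuous on $\R_+$ if $f(0)=h(0)=0$ or if $\Pi$ has no atom in $(0,\infty)$. Moreover,
\begin{equation}\label{eq.FL}
\E\big[\exp\{f*d\Xi(T)+h*dM(T)\}\big]=\exp\{W*d\Upsilon(T)\},\qquad T\ge0.
\end{equation}
\end{theorem}

\subsection{An example}

Let $K=\Id$, and let $\Phi$ be a constant invertible matrix $b$ with $b^{-1}\ge0$. Then $\Pi=b^{-1}\delta_0$, which need not be diagonal, and \eqref{eq.clock} becomes $b\,\Xi-B\circ\Xi=b\Upsilon$. For linear $\Upsilon$ this is the inverse Gaussian regime of \cite{WXZ}. When $d=1$, the first passage process $\Xi(t)=\inf\{u:bu-B(u)>b\Upsilon(t)\}$ satisfies Definition~\ref{def.sol} and is therefore the limit. The last passage process satisfies the same equation, so uniqueness would fail without \eqref{eq.NA}.

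\section{Asymptotics of the rescaled resolvent}\label{sec.resolvent}

We first construct $\Pi$, and then use its approximation by $\Pi\n$ to prove the inequality behind \eqref{eq.key}.

\begin{proof}[Proof of Lemma~\ref{lem.Pi}]
Fix $\lambda\ge\lambda^+$ and drop it from the notation. Put $A_n:=\mathcal L_{\kappa_n}(\lambda)$, so that $A_n\to K$, and let
\[
\Psi_n:=a_n(\Id-A_n)=a_n(\Id-K)+\Phi\n.
\]
Let $D_n$ be diagonal, with entries $1$ on $\tI$ and $1/a_n$ on $\tJ$. Then
\[
Q^{\rm T}\Psi_nQD_n\to\begin{pmatrix}(Q^{\rm T}\Phi Q)_{\tI\tI}&-U_{\tI\tJ}\\(Q^{\rm T}\Phi Q)_{\tJ\tI}&\Id-U_{\tJ\tJ}\end{pmatrix}.
\]
The Schur complement of the lower right block is $\varphi$. So the limit is invertible, and the first block row of its inverse is $(\varphi^{-1},\varphi^{-1}L)$. Hence $\Psi_n$ is invertible for large $n$, and
\[
\Psi_n^{-1}=QD_n(Q^{\rm T}\Psi_nQD_n)^{-1}Q^{\rm T}\to G.
\]

We claim that $\rho(A_n)<1$ for large $n$. By the Perron--Frobenius theorem, $A_nv_n=\rho(A_n)v_n$ for some $v_n\ge0$ with $\|v_n\|=1$. Invertibility of $\Psi_n$ excludes $\rho(A_n)=1$. Suppose that $\rho(A_n)>1$ along a subsequence, on which we may assume $v_n\to v$. Then $\Psi_n^{-1}v_n\le0$, so $Gv\le0$, and $G\ge0$ forces $Gv=0$. On the other hand $\rho(A_n)\to1$, so $Kv=v$. This means that $w:=Q^{\rm T}v$ has $w_\tJ=0$. Then $(Q^{\rm T}Gv)_\tI=\varphi^{-1}w_\tI\ne0$, a contradiction.

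Consequently $\mathcal L_{\Pi\n}(\lambda)=a_n^{-1}\sum_{k\ge0}A_n^k=\Psi_n^{-1}\to G(\lambda)$. If the Laplace transforms of non-negative measures on $\R_+$ have a finite limit on a half-line $(\lambda^+,\infty)$, then the measures converge vaguely to a measure with that transform \cite[Section~XIII.1, Theorem~2a]{F}. We apply this to each entry.
\end{proof}

\begin{lemma}\label{lem.conv}
If non-negative matrix-valued measures $\nu_n$ converge vaguely on $\R_+$ to $\nu$, and $g_n\to g$ in $\Lloc$, then $\nu_n*g_n\to\nu*g$ in $\Lloc$.
\end{lemma}

\begin{proof}
Convolution with $\nu_n$ has norm at most $\|\nu_n([0,T])\|$ on $L^1([0,T])$, and this is bounded in $n$. By density it suffices to treat $g_n=g$ with $g$ continuous and $g(0)=0$. Then $s\mapsto g(t-s)$ is continuous with compact support in $\R_+$, so $\nu_n*g\to\nu*g$ pointwise and locally boundedly.
\end{proof}

For $z\in\CC$ let $\sgn z:=\bar z/|z|$, with $\sgn0:=0$. Thus $z\sgn z=|z|$.

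\begin{lemma}[Kato-type inequality]\label{lem.kato}
Let $g\in\Lloc(\R_+;\CC^d)$ and $y:=\Pi*g$. Suppose that $g_i=0$ almost everywhere on $\{y_i=0\}$, for each $i$. Then
\[
|y|\le\Pi*\re(g\sgn y)\qquad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
The function $y_n:=\Pi\n*g$ satisfies $y_n=g/a_n+\kappa_n*y_n$. Multiply entrywise by $\sgn y_n$ and take real parts. Since $\kappa_n\ge0$,
\[
|y_n|\le g_n/a_n+\kappa_n*|y_n|,\qquad g_n:=\re(g\sgn y_n).
\]
By \eqref{eq.compare} for the kernel $\kappa_n$, we get $|y_n|\le\Pi\n*g_n$. Lemma~\ref{lem.conv} gives $y_n\to y$ in $\Lloc$, and hence almost everywhere along a subsequence. Along it $g_n\to\re(g\sgn y)$ almost everywhere, because $g_i$ vanishes where $y_i$ does. As $|g_n|\le|g|$, this convergence also holds in $\Lloc$. A second use of Lemma~\ref{lem.conv} finishes the proof.
\end{proof}

By transposition, \eqref{eq.compare} and the last two lemmas also hold for row vectors, with the kernel on the right.

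\section{The time-change equation}\label{sec.clock}

We use Wald's identities: if $\sigma\le\tau$ are integrable stopping times of a filtration in which $\beta$ is a real Brownian motion, then $\E[\beta(\tau)]=0$ and $\E[(\beta(\tau)-\beta(\sigma))^2]=\E[\tau-\sigma]$.

\begin{lemma}\label{lem.moments}
Let $(\Xi,B)$ be a solution of \eqref{eq.clock} and $M:=B\circ\Xi$. For all real $s\le t$,
\begin{equation}\label{eq.moments}
\E[\Xi(t)]=\Upsilon(t),\qquad\E\big[(M(t)-M(s))^2\big]=\Upsilon(t)-\Upsilon(s).
\end{equation}
\end{lemma}

\begin{proof}
Let $t\ge0$ and $c:=\|\Pi([0,t])\|$. The variable $Z:=\max_j\sup_{u\ge0}(c|B_j(u)|-u/2)$ has an exponential tail. Equation \eqref{eq.clock} gives $\|\Xi(t)\|\le\|\Upsilon(t)\|+Z+\|\Xi(t)\|/2$, so $\Xi(t)$ is integrable.

Fix $i$ and consider the right-continuous filtration generated by $(\Xi_i\wedge u,B^-_{i,u})$, $u\ge0$. By \eqref{eq.NA}, $B_i$ is a Brownian motion in it. Each $\Xi_i(t)$ is a stopping time, because $\{\Xi_i(t)<u\}=\{\Xi_i(t)\wedge u<u\}$. By Wald's identities, $M$ has mean zero and is locally bounded in $L^2$. Taking expectations in \eqref{eq.clock} gives the first formula, and Wald's second identity then gives the other.
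\end{proof}

\begin{proposition}\label{prop.unique}
Any two solutions of \eqref{eq.clock} have the same law. In each of them, $\Xi$ is almost surely a measurable function of $B$.
\end{proposition}

\begin{proof}
Using regular conditional distributions, realize the two solutions as $(\Xi,B)$ and $(\widehat\Xi,B)$, with $\Xi$ and $\widehat\Xi$ conditionally independent given $B$.

Fix $i$. The paths $B^-_{i,u}$ and $B^+_{i,u}$ are independent and together determine $B$. So \eqref{eq.NA} says precisely that the conditional law of $\Xi_i\wedge u$ given $B$ depends only on $B^-_{i,u}$. The same holds for $\widehat\Xi_i\wedge u$ and, by conditional independence, for the pair. Hence $B^+_{i,u}$ is independent of $(\Xi_i\wedge u,\widehat\Xi_i\wedge u,B^-_{i,u})$. In the right-continuous filtration generated by these triples, $B_i$ is a Brownian motion, and $\Xi_i(t)$ and $\widehat\Xi_i(t)$ are integrable stopping times. By Wald's identities, the process
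\[
Y:=B\circ(\Xi\vee\widehat\Xi)-B\circ(\Xi\wedge\widehat\Xi)
\]
has mean zero and is locally bounded in $L^2$.

Now apply Lemma~\ref{lem.kato} path by path to $g:=B\circ\Xi-B\circ\widehat\Xi$. Here $y=\Pi*g=\Xi-\widehat\Xi$, so $g_i$ vanishes where $y_i$ does, and $g\sgn y=Y$. This proves \eqref{eq.key} almost everywhere. By Fubini's theorem,
\[
\E\int_0^T|\Xi(t)-\widehat\Xi(t)|\,dt\le\int_0^T\Pi*\E[Y](t)\,dt=0,\qquad T\ge0.
\]
By right-continuity, $\Xi=\widehat\Xi$ almost surely, so the two laws agree. Moreover, two conditionally independent copies of $\Xi$ coincide, so its conditional law given $B$ is a point mass.
\end{proof}

\section{Proofs of main results}\label{sec.proofs}

Put $B\n(u):=(P(a_n^2u)-a_n^2u)/a_n$. After rescaling, \eqref{eq.poisson} and \eqref{eq.rep} read
\begin{equation}\label{eq.prelimit}
M\n=B\n\circ\Xi\n,\qquad N\n=\Xi\n+M\n/a_n=\Upsilon\n+\Pi\n*M\n,
\end{equation}
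\begin{equation}\label{eq.premoments}
\E\big[\Xi\n\big]=\E\big[(M\n)^2\big]=\Upsilon\n.
\end{equation}
By \eqref{eq.causal} and the independence of Poisson increments, the pair $(\Xi\n,B\n)$ satisfies \eqref{eq.NA}.

\begin{proof}[Proof of Theorems~\ref{thm.main} and~\ref{thm.SVE}]
\emph{Step 1: convergence of the clock and the noise.}
By \eqref{eq.premoments}, $\sup_n\E\|\Xi\n(T)\|<\infty$ for each $T$, so $(\Xi\n)$ is tight in $\Dup$. By Donsker's theorem, $B\n$ converges in law in the $J_1$-topology to a standard Brownian motion. Let $(\Xi,B)$ be the limit in law of a subsequence of $(\Xi\n,B\n)$. By Skorokhod's representation theorem we may assume that, almost surely along this subsequence,
\begin{equation}\label{eq.as}
\Xi\n\to\Xi\ \text{ in }\Dup,\qquad B\n\to B\ \text{ locally uniformly.}
\end{equation}
Put $M:=B\circ\Xi$. By \eqref{eq.prelimit}, almost surely the paths $(\Xi\n,N\n,M\n)$ are locally bounded uniformly in $n$, and
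\begin{equation}\label{eq.pointwise}
\big(\Xi\n,N\n,M\n\big)\to(\Xi,\Xi,M)\quad\text{at all continuity points of $\Xi$, and in $\Lloc$.}
\end{equation}
Lemmas~\ref{lem.Pi} and~\ref{lem.conv} let us pass to the limit in \eqref{eq.prelimit}. This gives \eqref{eq.clock} for almost every $t$, and then for every $t$ by right-continuity. Under \eqref{eq.as} the three paths in \eqref{eq.NA} converge, and independence is preserved by limits. So $(\Xi,B)$ is a solution of \eqref{eq.clock}.

By Proposition~\ref{prop.unique} its law does not depend on the subsequence. Hence the whole sequence $(\Xi\n,B\n)$ converges in law, and we may assume \eqref{eq.as} and \eqref{eq.pointwise} along the whole sequence. Theorem~\ref{thm.SVE} follows once we check the assertions of Theorem~\ref{thm.main} for this pair $(\Xi,M)$.

\emph{Step 2: modes of convergence.}
The $i$-th coordinates of $\Xi\n$, $N\n$ and $M\n$ have the form $w_n\circ\Xi_i\n$, where $w_n(u)$ is $u$, $u+B_i\n(u)/a_n$ and $B_i\n(u)$ respectively. So \eqref{eq.as} and Lemma~\ref{lem.S} give almost sure $S$-convergence, and hence \eqref{eq.conv}.

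By \eqref{eq.moments}, $\Xi$ is almost surely continuous at each fixed $t\notin Q_0$. Thus \eqref{eq.pointwise} gives almost sure convergence at $t$. For $f\in C^1$ and any of our processes $X$, integration by parts gives
\begin{equation}\label{eq.parts}
f*dX(t)=f(0)X(t)+f'*X(t).
\end{equation}
By \eqref{eq.pointwise}, the last term converges for every $t$. The first term on the right converges for $t\notin Q_0$, and vanishes if $f(0)=0$. This proves (2).

\emph{Step 3: properties of the limit.}
Square integrability and the assertion on stochastic continuity follow from \eqref{eq.moments}. Take times $s_1,\dots,s_k\le s\le t$ outside $Q_0$ and a bounded continuous function $F$. Then
\[
\E\Big[\big(M\n(t)-M\n(s)\big)\,F\big((\Xi\n(s_l),M\n(s_l))_{l\le k}\big)\Big]=0.
\]
The integrands converge almost surely, and they are bounded in $L^2$ by \eqref{eq.premoments}. So the identity holds for $(\Xi,M)$. It extends to all times by right-continuity and the $L^2$-bound in \eqref{eq.moments}. Thus $M$ is a martingale in the filtration generated by $(\Xi,M)$.
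\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.J1}]
If $\Xi$ is continuous, so is $M=B\circ\Xi$. Conversely, \eqref{eq.moments} shows that $M(s)$ is Cauchy in $L^2$ as $s\uparrow t$, and hence that $\E[(M(t)-M(t-))^2]=\Upsilon(t)-\Upsilon(t-)$. So if $M$ is continuous, then $\Upsilon$ and $\Xi=\Upsilon+\Pi*M$ are continuous.

Monotone functions that converge pointwise to a continuous limit converge locally uniformly. By \eqref{eq.prelimit} and \eqref{eq.as}, the convergence \eqref{eq.pointwise} is therefore locally uniform, which gives $J_1$-convergence. By \eqref{eq.moments}, \eqref{eq.premoments} and Scheff\'e's lemma, $\Xi\n(t)$ converges in $L^1$ and $M\n(t)$ in $L^2$. As in Step~3, the martingale property of $M_i\n M_j\n-\mathbf 1_{\{i=j\}}\Xi_i\n$ passes to the limit. So $(\Xi,M)$ is a continuous weak solution.

Now let $(\Xi,M)$ be any continuous weak solution, with filtration $(\mathscr F_t)$. By Knight's theorem \cite[Theorem~V.1.10]{RY}, $M=B\circ\Xi$ for a standard $d$-dimensional Brownian motion $B$ on an extension of the space. Here $B_j$ is continued beyond $\Xi_j(\infty)$ by the $j$-th coordinate of a Brownian motion independent of $\mathscr F_\infty$. By Proposition~\ref{prop.unique} it suffices to check \eqref{eq.NA}. For a compactly supported step function $k:\R_+\to\R^d$, put
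\[
Z_k(x):=\exp\sum_{j=1}^d\Big(\ii\int_0^{x_j}k_j\,dB_j+\frac12\int_0^{x_j}k_j(v)^2\,dv\Big),\qquad x\in[0,\infty]^d.
\]
The process $Z_k(\Xi(t))$ is the stochastic exponential of $\ii\sum_j\int k_j(\Xi_j)\,dM_j$. It is a bounded martingale with terminal value $\E[Z_k(\infty)\mid\mathscr F_\infty]$. Let $\tau:=\inf\{t\ge0:\Xi_i(t)\ge u\}$. The path $\Xi_i\wedge u$ is $\mathscr F_\tau$-measurable, so for bounded measurable $F$,
\[
\E\big[F(\Xi_i\wedge u)Z_k(\infty)\big]=\E\big[F(\Xi_i\wedge u)Z_k(\Xi(\tau))\big].
\]
Since $\Xi_i(\tau)\le u$, the right-hand side does not depend on the values of $k_i$ on $(u,\infty)$. This is the factorization of characteristic functions that expresses \eqref{eq.NA}.
\end{proof}

\section{Fourier--Laplace functionals}\label{sec.FL}

This section proves Theorem~\ref{thm.FL}. Uniqueness is another application of Lemma~\ref{lem.kato}, and existence comes from the branching description of $N_n$.

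\begin{proof}[Proof of Theorem~\ref{thm.FL}]
\emph{Uniqueness.} The difference $y:=V-\widehat V$ of two solutions satisfies $y=g*\Pi$ with $g:=\frac12(V+\widehat V+2h)\,y$. Since $\re(g\sgn y)=\frac12\re(V+\widehat V)\,|y|\le0$, Lemma~\ref{lem.kato} and right-continuity give $y=0$.

\emph{The formula before the limit.} Write $a=a_n$ and $\kappa=\kappa_n$. The Hawkes process $\mathcal N(t):=N_n(nt)$ has kernel $\kappa$ and exogenous density $m(t):=n\mu_n(nt)$. We have $d\Upsilon\n=a^{-1}\Pi\n*m\,dt$ and
\[
f*dN\n+h*dM\n=z*d\mathcal N-h*m/a,\qquad z:=f/a^2+(h-h*\kappa)/a.
\]
Let $F_j(t)$ be the expectation of $\exp\sum z_i(t-s)$, where the sum runs over the types $i$ and times $s\le t$ of the family of a type-$j$ event at time $0$, including that event. Since $\re z\le0$, we have $|F_j|\le1$. The exponential formula for Poisson processes, applied to the children and to the immigrants, gives as in \cite{HO}
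\[
F=\exp\{z+(F-1)*\kappa\},\qquad\E\big[e^{z*d\mathcal N(T)}\big]=\exp\{(F-1)*m(T)\}.
\]
Put $Y_n:=a(F-1)-h$ and $V_n:=f/a+Y_n*\kappa$. Then $\re V_n\le0$ and $F=e^{(V_n+h)/a}$, so
\begin{equation}\label{eq.Vn}
V_n=f/a+\gamma(V_n,h)*\kappa,\qquad\gamma(x,y):=a\big(e^{(x+y)/a}-1\big)-y.
\end{equation}
Let $q_n(x):=a^2(e^{x/a}-1-x/a)$ and $W_n:=f+q_n(V_n+h)$. Then $Y_n=V_n+q_n(V_n+h)/a=W_n/a+Y_n*\kappa$, whence $Y_n=W_n*\Pi\n$ and $Y_n*m/a=W_n*d\Upsilon\n$. We obtain
\begin{equation}\label{eq.FLn}
V_n+\frac{q_n(V_n+h)}{a}=W_n*\Pi\n,\qquad
\E\big[e^{f*dN\n(T)+h*dM\n(T)}\big]=e^{W_n*d\Upsilon\n(T)}.
\end{equation}

\emph{Compactness.} On $\CC_-\times\ii\R$ we have $|\partial_x\gamma|\le1$ and $|\partial_y\gamma|\le|x+y|/a$. Let $(\hat f,\hat h,\widehat V)$ be another locally bounded triple with values in the same sets that satisfies \eqref{eq.Vn}. Put $r:=(|\widehat V|+|h|+|\hat h|)\,|h-\hat h|$ and $p:=|V_n-\widehat V|+r/a$. Then $p\le(|f-\hat f|+r)/a+p*\kappa$, and \eqref{eq.compare} gives
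\[
|V_n-\widehat V|\le\big(|f-\hat f|+r\big)*\Pi\n.
\]
Taking the zero triple shows that $V_n$ is locally bounded, uniformly in $n$. Taking the triple $(f,h,V_n)$ delayed by $t-s$ then gives
\begin{equation}\label{eq.BV}
\|V_n(t)-V_n(s)\|\le C(t-s)+C_0\big\|\Pi\n((s,t])\big\|,\qquad0\le s<t\le T.
\end{equation}
The constants do not depend on $n$. The last term comes from the jumps of $f$ and $h$ at the origin, so we can take $C_0=0$ if $f(0)=h(0)=0$.

\emph{Passage to the limit.} By \eqref{eq.BV} and Helly's theorem, a subsequence of $V_n$ converges outside a countable set to some $V\in D(\R_+;\CC_-^d)$. By right-continuity, $V$ satisfies \eqref{eq.BV} with $\Pi$ in place of $\Pi\n$, which proves both continuity assertions. Along the subsequence $W_n\to W$ in $\Lloc$, because $q_n(x)\to x^2/2$ locally uniformly. Lemma~\ref{lem.conv} gives $W_n*\Pi\n\to W*\Pi$ and $W_n*d\Upsilon\n\to W*d\Upsilon$ in $\Lloc$. The expectation in \eqref{eq.FLn} converges for $T\notin Q_0$, by Theorem~\ref{thm.main}(2) and because its integrand has modulus at most one. So \eqref{eq.riccati} and \eqref{eq.FL} hold at almost every time. Both sides of each are right-continuous, the expectation by \eqref{eq.parts} and dominated convergence. Hence they hold at all times.
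\end{proof}

\appendix
\section{The \texorpdfstring{$S$}{S}-topology}\label{sec.S}

Following \cite{J97}, real c\`adl\`ag functions $y_n$ are said to $S$-converge to $y$ on $[0,T]$ if the following holds for every $\varepsilon>0$. There are c\`adl\`ag functions $v_n,v$ of bounded variation, uniformly within $\varepsilon$ of $y_n,y$ on $[0,T]$, such that
\begin{equation}\label{eq.S}
\int_{[0,T]}g\,dv_n\to\int_{[0,T]}g\,dv\qquad\text{for all }g\in C([0,T]).
\end{equation}
For vector-valued paths on $\R_+$ one requires this in each coordinate along a sequence of horizons $T\uparrow\infty$; see \cite[Section~5]{J18}. The $S$-topology is the sequential topology generated by this convergence. The next lemma is due to Abi Jaber, Attal and S{\o}jmark \cite[Section~2.1]{AAS}; we include a proof.

\begin{lemma}\label{lem.S}
Let $x_n\to x$ in $\Dup$, with $d=1$. Let c\`adl\`ag functions $w_n$ converge locally uniformly on $\R_+$ to a continuous function $w$. Then $w_n\circ x_n$ $S$-converges to $w\circ x$ on $[0,T]$ for every continuity point $T>0$ of $x$.
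\end{lemma}

\begin{proof}
Let $c:=\sup_nx_n(T)<\infty$, and choose a Lipschitz function $\psi$ within $\varepsilon/2$ of $w$ on $[0,c]$. Put $v:=\psi\circ x$ and $v_n:=\psi\circ x_n$. These functions are within $\varepsilon$ of $w\circ x$ and, for large $n$, of $w_n\circ x_n$. For the finitely many other $n$, use a step function approximation instead. The $v_n$ have uniformly bounded variation, and they converge to $v$ boundedly, almost everywhere and at $T$. Integration by parts gives \eqref{eq.S} for $g\in C^1$, and the bound on the variations extends it to continuous $g$.
\end{proof}

\end{document}
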